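\documentclass[a4paper,11pt]{article}
\usepackage[top=2.5cm,bottom=2.5cm,left=2.2cm,right=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{construction}{Construction}
\newtheorem{conjecture}{Conjecture}
\DeclareMathOperator{\Rad}{Rad}
\setlist[enumerate]{itemsep=3pt,topsep=4pt,label=\textup{(\roman*)}}
\setlist[itemize]{itemsep=3pt,topsep=4pt}

\begin{document}
\title{\bfseries A short proof of the clique bounds for optimal $1$-planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many cliques of a given size can an optimal $1$-planar graph contain? Li and Lian recently answered this question of Gollin, Hendrey, Methuku, Tompkins and Zhang by an analysis of SPQR trees. We give a shorter, elementary proof of their two theorems, including all small orders and all cases of equality. First, we show that $2n-14$ is the largest number of $3$-separators in a $3$-connected plane quadrangulation of order $n\ge14$. Second, we deduce the largest numbers of copies of $K_3$, $K_4$ and $K_5$ in an optimal $1$-planar graph of order $n\ge10$. A degree sum handles quadrangulations whose $4$-cycles are all facial. In every other case, we compare the $1$-planar graph with a clique-sum and count the edges that it lacks.
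\end{abstract}
\noindent\textbf{MSC(2020):} 05C10, 05C35, 05C40

\section{Introduction}
\subsection{Background}

All graphs are finite and simple, and plane graphs are regarded as drawn on the sphere. We write $N(G,K_t)$ for the number of copies of $K_t$ in $G$. A \emph{$3$-separator} is a set of three vertices whose deletion disconnects the graph, and $s_3(G)$ is the number of such sets in $G$.

A connected plane graph is a \emph{quadrangulation} if a $4$-cycle bounds each of its faces. The \emph{diagonals} of a $4$-cycle, or of a face that it bounds, are its two pairs of opposite vertices. For any quadrangulation $Q$, let $\widehat Q$ be the simple graph on $V(Q)$ in which two vertices are adjacent when they lie on a common face.

Ringel~\cite{R} initiated the study of \emph{$1$-planar} graphs, those that can be drawn with at most one crossing on each edge. Such a graph of order $n\ge3$ has at most $4n-8$ edges, and it is \emph{optimal} if it attains this bound. By a theorem of Bodendiek, Schumacher and Wagner~\cite{BSW}, a graph is optimal $1$-planar if and only if it is isomorphic to $\widehat Q$ for a $3$-connected quadrangulation $Q$.

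In planar graphs, the sharp bound $3n-8$ for triangles is due to Hakimi and Schmeichel~\cite{HS}, and the sharp bound $n-3$ for copies of $K_4$ to Alon and Caro~\cite{AC} and to Wood~\cite{W}. Gollin et al.~\cite{GHMTZ} solved the corresponding problems for $1$-planar graphs, and Huang and Zhang~\cite{HZ} treated the $7$-connected ones. As the extremal graphs of~\cite{GHMTZ} are not optimal when $n\ge9$, Gollin et al.\ raised the following question.

\begin{question}[{\cite[Question~8.1]{GHMTZ}}]\label{ques}
For $n\ge10$ and $t\in\{3,4,5\}$, how large can $N(G,K_t)$ be if $G$ is an optimal $1$-planar graph of order $n$?
\end{question}

They noted that the case $t=3$ amounts to maximizing $s_3(Q)$, and they proposed the following candidates.

\begin{construction}[\cite{GHMTZ}]\label{con}
Let $k\ge1$. Begin with a plane $4$-cycle $Z_0$ and declare one of its faces active. For $i=1,\dots,k$, put a vertex $u_i$ in the active face, which is bounded by $Z_{i-1}$, and join it to both vertices of a diagonal $p_i$ of $Z_{i-1}$. For $i\ge2$ we require that $u_{i-1}\in p_i$, or equivalently that $p_i\ne p_{i-1}$. Make one of the two new faces active and call its boundary $Z_i$.

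Finally, paste a cube into each of the faces bounded by $Z_0$ and $Z_k$, identifying a facial cycle of the cube with the boundary of that face. This gives a quadrangulation $G_k$ of order $k+12$. Let $\mathcal G^*$ be the family of all graphs that arise in this way.
\end{construction}

\begin{conjecture}[{\cite[Conjecture~8.2]{GHMTZ}}]\label{conj}
Among $3$-connected quadrangulations of a given order $n\ge14$, the members of $\mathcal G^*$, and no others, maximize $s_3$.
\end{conjecture}

Li and Lian~\cite{LL} settled both Question~\ref{ques} and Conjecture~\ref{conj}. They represent $Q$ as a radial graph, locate each triangle in a skeleton of an SPQR tree, and classify the $3$-connected plane graphs with many triangles. For $K_4$ and $K_5$ they carry out a second analysis in the bags of a tree decomposition. Their paper also contains an independent construction of $2$-planar graphs, which we do not discuss.

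\subsection{Main results}

Our contribution is a simpler proof of the two theorems of~\cite{LL}. The first is Conjecture~\ref{conj} together with the value of the maximum.

\begin{theorem}[Li and Lian~\cite{LL}]\label{thm:sep}
Every $3$-connected quadrangulation $Q$ of order $n\ge14$ satisfies $s_3(Q)\le2n-14$. Equality holds exactly when $Q\in\mathcal G^*$.
\end{theorem}

The \emph{radial graph} $\Rad(H)$ of a plane graph $H$ is its vertex--face incidence graph, with the natural embedding. For example, $\Rad(K_4)$ is the cube. We write $W_m$ for the wheel with $m$ spokes and $C_3\square K_2$ for the triangular prism. The second theorem answers Question~\ref{ques}.

\begin{theorem}[Li and Lian~\cite{LL}]\label{thm:cliques}
Over optimal $1$-planar graphs $G$ of order $n\ge10$, the numbers $N(G,K_t)$ have the following maxima.
\begin{center}
\begin{tabular}{ccccl}
\toprule
$n$ & $K_3$ & $K_4$ & $K_5$ & $Q$\\
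\midrule
$10$ & $40$ & $16$ & $0$ & $\Rad(W_4)$\\
$11$ & $45$ & $19$ & $0$ & $\Rad(C_3\square K_2)$\\
$12$ & $50$ & $20$ & $0$ & $\Rad(W_5)$\\
$13$ & $57$ & $25$ & $0$ & any $G_1\in\mathcal G^*$\\
$n\ge14$ & $6n-22$ & $4n-29$ & $n-14$ & any $G_{n-12}\in\mathcal G^*$\\
\bottomrule
\end{tabular}
\end{center}
If $t\in\{3,4\}$, or if $t=5$ and $n\ge15$, then $G$ attains the maximum exactly when $G\cong\widehat Q$ for a quadrangulation $Q$ listed in its row.
\end{theorem}

\noindent\textbf{Methods and organization.}
We keep the starting point of Li and Lian: two triangulations associated with $Q$, and the quantity $\mu(Q)=2n-8-s_3(Q)$. We show that $\mu(Q)\ge7$ unless $Q$ is the cube or appears in the table. Two counts replace their structural analysis.

If every $4$-cycle is facial, the bound comes from the identity $\sum_v(d(v)-3)=n-8$. Otherwise we cut $Q$ along non-facial $4$-cycles, in any order, and add all face diagonals in each piece. The resulting clique-sum has exactly $2b-2$ more edges than $\widehat Q$, where $b$ is the number of $3$-connected pieces. Counting triangles through these edges gives the bound. The same pieces, with one further identity, deal with $K_4$ and $K_5$.

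Cutting along $4$-cycles is a known technique. It goes back to Mullin and Schellenberg~\cite{MS}, and its tree form, due to Kunz-Jacques and Schaeffer, is described by Fusy~\cite{F}. It is the radial counterpart of the splitting that underlies the SPQR tree in~\cite{LL}, but we need no theorem about either decomposition. No result of~\cite{LL} is assumed.

Section~\ref{sec:prelim} introduces $\mu$ and lists the smallest quadrangulations. Theorem~\ref{thm:sep} is proved in Section~\ref{sec:sep} and Theorem~\ref{thm:cliques} in Section~\ref{sec:cliques}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and basic counts}

Besides Euler's formula and the theorem of~\cite{BSW} quoted above, we use two textbook facts.

\begin{lemma}[see \cite{MT}]\label{lem:standard}
\leavevmode
\begin{enumerate}
\item A plane triangulation of order at least four is $3$-connected, and its $3$-separators are the vertex sets of its non-facial triangles.
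\item \textup{(Whitney)} A $3$-connected planar graph has only one embedding in the sphere, up to homeomorphism.
\end{enumerate}
\end{lemma}

If $J=J_1\cup J_2$ and $J_1\cap J_2\cong K_s$, then every complete subgraph of $J$ lies in $J_1$ or in $J_2$. Hence, for all $t\ge1$,
\begin{equation}\label{eq:sum}
N(J,K_t)-\binom st=\sum_{i=1}^2\left(N(J_i,K_t)-\binom st\right).
\end{equation}
To \emph{cut} a plane graph along a cycle is to replace it by two plane graphs, each consisting of the cycle and everything on one of its sides.

Throughout, $Q$ is a quadrangulation of order $n$. It has $2n-4$ edges and $n-2$ faces, and it is bipartite, with classes $X$ and $Y$ say. Let $T_X$ be obtained from $Q$ by drawing, in each face, the diagonal with both ends in $X$. Define $T_Y$ likewise. The next lemma is known (see~\cite{BGGMTW} and~\cite[Section~3.1]{LL}), and we include the argument for completeness.

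\begin{lemma}\label{lem:diag}
A quadrangulation $Q$ is $3$-connected if and only if no two of its faces share a diagonal. In that case $T_X$ and $T_Y$ are simple triangulations, and
\[
N(\widehat Q,K_3)=N(T_X,K_3)+N(T_Y,K_3)=4n-8+s_3(Q).
\]
\end{lemma}

\begin{proof}
Suppose that a face $xyx'y'$ shares the diagonal $xx'$ with another face. Drawing $xx'$ in both gives a closed curve that meets $Q$ only in $x$ and $x'$ and separates $y$ from $y'$. So $Q$ is not $3$-connected.

If no diagonal is shared, then $T_X$ and $T_Y$ are simple. Let $S$ be a set of at most three vertices. By symmetry, assume that $|S\cap Y|\le1$. Any diagonal in $T_X-S$ can be replaced by a path of length two in $Q-S$ along its face. Thus $Q-S$ is connected if and only if $T_X-S$ is. By Lemma~\ref{lem:standard}(i), $Q$ is $3$-connected and $s_3(Q)$ is the total number of non-facial triangles in $T_X$ and $T_Y$. Each of these triangulations has $2n-4$ faces, and each triangle of $\widehat Q$ lies in exactly one of them.
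\end{proof}

Now let $Q$ be $3$-connected. Cut $T_X$ and $T_Y$ repeatedly along non-facial triangles until none is left, and call the resulting triangulations \emph{atoms}. An atom other than $K_4$ is \emph{large}. It has at least six vertices, since the five-vertex triangulation $K_5-e$ has a non-facial triangle. Let $r(Q)$ be the total number of large atoms of $T_X$ and $T_Y$, and put
\[
\mu(Q)=\sum_{A\text{ large}}\bigl(|V(A)|-4\bigr).
\]

\begin{lemma}\label{lem:mu}
If $Q$ is $3$-connected, then $N(\widehat Q,K_3)=6n-16-\mu(Q)$ and $s_3(Q)=2n-8-\mu(Q)$.
\end{lemma}

\begin{proof}
Let $a_1,a_2,\dots$ be the orders of the atoms of $T_X$. The $i$th atom has exactly $2a_i-4$ triangles. Applying~\eqref{eq:sum} with $s=3$ and $t=1,3$, we get $n-3=\sum_i(a_i-3)$ and
\[
N(T_X,K_3)=1+\sum_i(2a_i-5)=3n-8-\sum_i(a_i-4).
\]
Add the same identity for $T_Y$ and use Lemma~\ref{lem:diag}.
\end{proof}

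\subsection{The smallest quadrangulations}

\begin{lemma}\label{lem:small}
The radial graphs of $K_4$, $W_4$, $C_3\square K_2$ and $W_5$ are $3$-connected quadrangulations, with
\[
(n,\mu,r)=(8,0,0),\quad(10,4,2),\quad(11,5,1),\quad(12,6,2),
\]
respectively. A $3$-connected quadrangulation $Q$ is one of these four if $n\le11$, or if $n=12$ and $Q$ has a vertex of degree five.
\end{lemma}

\begin{proof}
Let $H$ be one of the four graphs. The prism has dual $K_5-e$, and the others are self-dual. The faces of $\Rad(H)$ correspond to the edges of $H$, and their diagonals are the edges of $H$ and of its dual $H^*$. Both graphs are simple, so $\Rad(H)$ is $3$-connected by Lemma~\ref{lem:diag}.

Its two triangulations arise from $H$ and $H^*$ by \emph{capping} every face, that is, inserting a vertex adjacent to the whole boundary. A cap on a triangle only adds an atom $K_4$. So $K_4$ and $K_5-e$ yield no large atom. Capping the non-triangular faces of $W_4$, $W_5$ and the prism yields single atoms of orders $6$, $7$ and $9$. This gives the stated values.

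Conversely, given $Q$, put $H=T_X-Y$. Every face of $T_X$ has exactly one vertex in $Y$, so $T_X$ is obtained by capping all faces of $H$, and $Q=\Rad(H)$. The simple plane graph $H$ has $n-2$ edges, and $d_H(x)=d_Q(x)\ge3$ for $x\in X$. Hence $n-2\le3|X|-6$, and likewise $n-2\le3|Y|-6$.

If $n\le11$, assume that $|X|\le|Y|$. Then $(n,|X|)$ is $(8,4)$, $(10,5)$ or $(11,5)$. Accordingly, $H$ is $K_4$, or $K_5$ minus two disjoint edges (which is $W_4$), or $K_5-e$. If $n=12$, then $|X|=|Y|=6$, and we may assume that some $x\in X$ has degree five. The degrees in $H$ sum to $20$, so $H-x$ is $2$-regular and $H\cong W_5$. Lemma~\ref{lem:standard}(ii) and the identity $\Rad(H)=\Rad(H^*)$ finish the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:sep}}\label{sec:sep}
\subsection{Irreducible quadrangulations}

A quadrangulation of order at least five is \emph{irreducible} if each of its $4$-cycles bounds a face, and \emph{reducible} otherwise.

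\begin{lemma}\label{lem:irr}
An irreducible quadrangulation $Q\not\cong K_{2,3}$ is $3$-connected and contains no $K_{2,3}$.
\end{lemma}

\begin{proof}
Suppose that $Q$ contains a copy $K$ of $K_{2,3}$. Each face of $K$ is bounded by a $4$-cycle with a vertex on its other side, so it is a face of $Q$. Thus $Q=K$, a contradiction. It follows that two faces with a common diagonal would have the same boundary, which forces $Q\cong C_4$. Now apply Lemma~\ref{lem:diag}.
\end{proof}

\begin{proposition}\label{prop:irr}
Let $Q$ be irreducible and $3$-connected.
\begin{enumerate}
\item If $n\in\{12,13\}$, then $r(Q)\ge2$.
\item If $Q$ is not one of the four quadrangulations in Lemma~\ref{lem:small}, then $\mu(Q)\ge7$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:irr}, two vertices have at most two common neighbours in $Q$. So if $y\in Y$ and $yxx'$ is a triangle of $T_X$, then $y$ lies on the face of $Q$ with diagonal $xx'$, and the triangle is facial. Consequently no cut of $T_X$ passes through $y$. Thus $y$ lies in exactly one atom of $T_X$, and its degree there equals its degree $d(y)$ in $Q$.

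For an atom $A$ of $T_X$, define
\[
\varepsilon(A)=\sum_{y\in V(A)\cap Y}\bigl(d(y)-3\bigr).
\]
For an atom of $T_Y$, use $X$ in place of $Y$. Atoms $K_4$ have $\varepsilon=0$. Hence $\varepsilon$ sums to $2n-4-3|Y|$ over the large atoms of $T_X$, and to $2n-4-3|X|$ over those of $T_Y$. Together,
\begin{equation}\label{eq:excess}
\sum_{A\text{ large}}\varepsilon(A)=n-8.
\end{equation}

(i) Here $3\nmid2n-4$, so neither of the two sums vanishes. Thus each of $T_X$ and $T_Y$ has a large atom.

(ii) Suppose that $\mu(Q)\le6$. Let $A$ be a large atom, say of $T_X$, with $a$ vertices, of which $j$ lie in $Y$. Then $6\le a\le10$. We claim that
\begin{equation}\label{eq:atom}
\varepsilon(A)\le a-5,\quad\text{with equality only if } j=1.
\end{equation}
This is clear for $j=0$. For $j\ge1$, let $D=\varepsilon(A)+3j$ be the sum of the degrees of those $j$ vertices.
\begin{itemize}
\item Let $j=1$. The neighbours of the vertex in $Y$ form a chordless cycle, because all triangles through that vertex are facial. As $A$ is not a wheel, it has a further vertex. So $D\le a-2$ and $\varepsilon(A)\le a-5$.
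\item Let $j\in\{2,3\}$. The $j$ neighbourhoods lie in a set of size $a-j$, and any two share at most two vertices. So $D\le a-j+2\binom j2$ and $\varepsilon(A)\le a+j^2-5j=a-6$.
\item Let $j\ge4$. Each of the $2a-4$ faces of $A$ has at most one vertex in $Y$. So $D\le2a-4$ and $\varepsilon(A)\le2a-16\le a-6$.
\end{itemize}
This proves~\eqref{eq:atom}. Together with~\eqref{eq:excess}, it gives
\[
n-8\le\mu(Q)-r(Q)\le6-r(Q).
\]
We have $n\ge12$ by Lemma~\ref{lem:small}, and $r(Q)\ge1$ by~\eqref{eq:excess}. Thus $n\le13$, and (i) forces $n=12$, $r(Q)=2$ and equality throughout. Each of $T_X$ and $T_Y$ therefore has one large atom, and both atoms have $j=1$. Their values of $\varepsilon$ are positive, are congruent to $2n-4\equiv2\pmod 3$, and sum to $4$. So both equal $2$, and $Q$ has a vertex of degree five. This contradicts Lemma~\ref{lem:small}.
\end{proof}

\subsection{Cutting along \texorpdfstring{$4$}{4}-cycles}

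Let $Q$ be a quadrangulation of order at least five. A $4$-cycle of $Q$ has no chord, so a non-facial one has vertices on both sides. Cutting along it gives two smaller quadrangulations of order at least five. Continue, in any order, until all parts are irreducible. We call the final parts \emph{pieces} and the cycles used for cutting \emph{seams}.

Each cut distributes the existing faces between the two parts and gives each part one new face, bounded by the seam. By induction on the number of cuts, we obtain the following.
\begin{itemize}
\item The faces of the pieces are the faces of $Q$ and the two sides of each seam, each occurring once.
\item Joining, for each seam, the two pieces in which it bounds a face gives a tree $\mathcal T$.
\item The common vertices of two distinct pieces all lie on one seam.
\end{itemize}
A piece is \emph{thin} if it is $K_{2,3}$, and \emph{thick} otherwise. Thick pieces are $3$-connected by Lemma~\ref{lem:irr}. Let $k$ be the number of thin pieces, $b$ the number of thick pieces, and $c\le b$ the number of cubes among them. Note that $\widehat P\cong K_5$ if $P$ is thin, and $\widehat P\cong K_{2,2,2,2}$ if $P$ is a cube.

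Define $Q^+=\bigcup_P\widehat P$, where $P$ runs over the pieces. At each cut, the unions belonging to the two parts intersect in the $K_4$ on the vertices of the seam. Hence every complete subgraph of $Q^+$ lies in some $\widehat P$, and~\eqref{eq:sum} gives
\begin{equation}\label{eq:pieces}
N(Q^+,K_t)-\binom4t=\sum_P\left(N(\widehat P,K_t)-\binom4t\right).
\end{equation}
For $t=1$ this reads $n-4=\sum_P(n_P-4)$, where $n_P=|V(P)|$.

Clearly $\widehat Q\subseteq Q^+$. An edge of $Q^+$ is \emph{missing} if it is not in $\widehat Q$. Every missing edge is a diagonal of a seam.

\begin{lemma}\label{lem:pieces}
Let $Q$ be reducible and $3$-connected.
\begin{enumerate}
\item Every leaf of $\mathcal T$ is thick, so $b\ge2$. If $b=c=2$ and $k\ge1$, then $Q\in\mathcal G^*$.
\item If one of the two pieces at a seam is thick, then at least one diagonal of the seam is missing. If both are thick, then both diagonals are missing.
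\item There are exactly $2b-2$ missing edges, and $N(Q^+,K_3)\le6n-20+4c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The three faces of a thin piece have a common diagonal. By Lemma~\ref{lem:diag}, at most one of them is a face of $Q$, so the piece is not a leaf.

If $b=c=2$ and $k\ge1$, then $\mathcal T$ is a path with cubes at its ends. Let $P_1,\dots,P_k$ be its thin pieces and $Z_0,\dots,Z_k$ its seams, in order. Then $P_i$ consists of $Z_{i-1}$ and a new vertex joined to a diagonal $p_i$ of $Z_{i-1}$. One of the two new faces is bounded by $Z_i$. The other is a face of $Q$ with diagonal $p_i$. So $p_i\ne p_{i-1}$ for $i\ge2$ by Lemma~\ref{lem:diag}, and $Q$ arises from Construction~\ref{con}.

(ii) Let the seam $Z$ bound the face $F$ of a thick piece $P$. Suppose that a diagonal $uv$ of $Z$ is not missing, so that it is a diagonal of a face $f$ of $Q$. The face of $P$ containing $f$ also has $uv$ as a diagonal. Lemma~\ref{lem:diag}, applied to $P$, shows that $f\subseteq F$.

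If both pieces at $Z$ are thick, this puts $f$ on both sides of $Z$, which is impossible. If neither diagonal of $Z$ is missing, draw each in its face of $Q$. Both run inside the disc $F$, so they meet. They therefore lie in the same face of $Q$, and $Z$ bounds that face. This is impossible for a seam.

(iii) If $P$ is thin, then $\widehat P$ has $10=4n_P-10$ edges and $10=6n_P-20$ triangles. If $P$ is thick, then $\widehat P$ has $4n_P-8$ edges and $6n_P-16-\mu(P)$ triangles. So~\eqref{eq:pieces} gives
\[
|E(Q^+)|=4n-10+2b,\qquad
N(Q^+,K_3)=6n-20+\sum_{P\text{ thick}}\bigl(4-\mu(P)\bigr).
\]
The first claim follows because $\widehat Q$ has $4n-8$ edges. For the second, Lemma~\ref{lem:small} and Proposition~\ref{prop:irr} show that $\mu(P)=0$ for a cube and $\mu(P)\ge4$ for every other thick piece.
\end{proof}

\subsection{The bound and the case of equality}

\begin{proposition}\label{prop:red}
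Let $Q\notin\mathcal G^*$ be reducible and $3$-connected. Then $\mu(Q)\ge7$. If $k=0$, then $\mu(Q)\ge8$.
\end{proposition}

\begin{proof}
Call a triangle of $Q^+$ \emph{lost} if it contains a missing edge, and let $L$ be the number of lost triangles. Since $N(\widehat Q,K_3)=N(Q^+,K_3)-L$, Lemmas~\ref{lem:mu} and~\ref{lem:pieces}(iii) give
\begin{equation}\label{eq:lost}
\mu(Q)\ge L-4c+4.
\end{equation}
A triangle is \emph{pure} if it lies within $X$ or within $Y$, and \emph{mixed} otherwise. A mixed triangle has only one edge inside a class, so it contains at most one missing edge. A pure triangle lies in only one $\widehat P$, because a seam has just two vertices in each class. Hence the following lost triangles are all distinct.
\begin{enumerate}[label=(\alph*)]
\item For each missing edge, choose a seam having it as a diagonal. Take the two mixed triangles that the edge forms with the other vertices of that seam. This gives $4b-4$ triangles.
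\item For each cube $P$, choose a missing edge of $\widehat P$, using Lemma~\ref{lem:pieces}(ii). Each class of $P$ spans a $K_4$ in $\widehat P$, so this edge lies in two pure triangles of $\widehat P$. This gives $2c$ triangles.
\end{enumerate}

If $k=0$, then both diagonals of every seam are missing. So (b) can be applied to both classes of each cube. Then $L\ge4b-4+4c$, and~\eqref{eq:lost} gives $\mu(Q)\ge4b\ge8$.

If $k\ge1$, then some thin piece $P$ is adjacent to a thick piece. By Lemma~\ref{lem:pieces}(ii), $\widehat P\cong K_5$ has a missing edge $e$. Of the three triangles of $\widehat P$ through $e$, at least one was not taken for $e$ in (a). If it is mixed, it was not taken for any other edge. If it is pure, it lies in no cube. So it is a further lost triangle, and $L\ge4b-3+2c$. By Lemma~\ref{lem:pieces}(i), we have $b\ge2$ and $(b,c)\ne(2,2)$. Therefore
\[
\mu(Q)\ge4b-2c+1=2b+2(b-c)+1\ge7.\qedhere
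\]
\end{proof}

\begin{lemma}\label{lem:family}
Every $Q=G_k\in\mathcal G^*$ is $3$-connected. The numbers of copies of $K_3$, $K_4$ and $K_5$ in $\widehat Q$ are $(6n-22,\,4n-29,\,n-14)$ if $k\ge2$, and $(57,25,0)$ if $k=1$.
\end{lemma}

\begin{proof}
Cut $Q$ along $Z_0,\dots,Z_k$. The pieces are two cubes and thin pieces $P_1,\dots,P_k$. We record the numbers of copies of $K_3,K_4,K_5$ as a triple. The graph $K_{2,2,2,2}$ has $24$ edges and triple $(32,16,0)$, while $K_5$ has $10$ edges and triple $(10,5,1)$. By~\eqref{eq:pieces}, $Q^+$ has $4n-6$ edges and triple
\[
(6n-12,\ 4n-17,\ n-12).
\]

Let $e$ be the diagonal of $Z_0$ other than $p_1$, and let $e'$ be the diagonal of $Z_k$ other than $p_k$. Every other diagonal of a seam is some $p_i$. It is not missing, because one face of $P_i$ is a face of $Q$. Hence $\widehat Q$ has at least $4n-8$ edges. This is possible only if the $2n-4$ face diagonals of $Q$ are distinct and $e,e'$ are two missing edges. In particular, $Q$ is $3$-connected by Lemma~\ref{lem:diag}.

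One end of $e$ is not on $Z_1$, so the only pieces containing both ends are the first cube and $P_1$. Counting in $K_{2,2,2,2}$, in $K_5$ and in their common $K_4$, we find that the cliques through $e$ have triple
\[
(4,4,0)+(3,3,1)-(2,1,0)=(5,6,1).
\]
The same holds for $e'$, whose end $u_k$ lies only in $P_k$ and the last cube. If $k\ge2$, no clique contains both edges, and we subtract $(10,12,2)$. If $k=1$, then $e$ and $e'$ span three vertices of $\widehat P_1$. The cliques containing both then have triple $(1,2,1)$, and we subtract $(9,10,1)$ from $(66,35,1)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:sep}]
If $Q\notin\mathcal G^*$, then $\mu(Q)\ge7$ by Propositions~\ref{prop:irr} and~\ref{prop:red}, so $s_3(Q)\le2n-15$ by Lemma~\ref{lem:mu}. If $Q\in\mathcal G^*$, then Lemmas~\ref{lem:diag} and~\ref{lem:family} give $s_3(Q)=(6n-22)-(4n-8)=2n-14$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cliques}: Larger cliques}\label{sec:cliques}

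In this section $Q$ is $3$-connected. Let $w(Q)$ be the number of non-facial $4$-cycles of $Q$ whose two diagonals are both edges of $\widehat Q$.

\begin{lemma}\label{lem:four}
We have $N(\widehat Q,K_4)=3n-8+w(Q)-\mu(Q)-r(Q)$.
\end{lemma}

\begin{proof}
A copy of $K_4$ with two vertices in each class is a $4$-cycle of $Q$ together with its diagonals. There are $n-2+w(Q)$ of these. Every other copy lies in exactly one of $T_X$ and $T_Y$, and hence in exactly one atom. Its four triangles are facial there, so it is the whole atom.

As in Lemma~\ref{lem:mu}, the numbers $|V(A)|-3$ sum to $2n-6$ over all atoms $A$ of $T_X$ and $T_Y$. The large atoms contribute $\mu(Q)+r(Q)$ to this sum. So there are $2n-6-\mu(Q)-r(Q)$ atoms $K_4$.
\end{proof}

\begin{lemma}\label{lem:five}
If $Q\notin\mathcal G^*$, then $w(Q)\le\max\{0,n-14\}$ and $N(\widehat Q,K_5)\le\max\{0,n-15\}$.
\end{lemma}

\begin{proof}
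A $4$-cycle counted by $w(Q)$ spans a $K_4$, so it lies in a piece and bounds a face of that piece. As it is not facial in $Q$, it is a seam. By Lemma~\ref{lem:pieces}(ii), it joins two thin pieces.

A copy of $K_5$ in $\widehat Q$ lies in some $\widehat P$. It has at least two vertices in each class, because $T_X$ and $T_Y$ are planar. So $P$ contains $K_{2,3}$ and is thin by Lemma~\ref{lem:irr}. The copy is then $\widehat P$ itself, and it has no missing edge. By Lemma~\ref{lem:pieces}(ii), $P$ has no thick neighbour in $\mathcal T$.

Both counts thus vanish if $k=0$, and we may assume that $k\ge1$. By Lemma~\ref{lem:pieces}(i), $b\ge2$ and $(b,c)\ne(2,2)$. By Lemma~\ref{lem:small}, a thick piece other than the cube has more than eight vertices. Hence $n-4=\sum_P(n_P-4)\ge k+9$, that is, $k\le n-13$.

The thin pieces induce a forest in $\mathcal T$, so $w(Q)\le k-1\le n-14$. Now suppose that some thin piece gives a $K_5$ in $\widehat Q$. From it, walk in two different directions to leaves of $\mathcal T$, which are thick. Each walk meets a thin piece with a thick neighbour. These two pieces are distinct and give no $K_5$. Hence $N(\widehat Q,K_5)\le k-2\le n-15$.
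\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:cliques}]
By~\cite{BSW}, the graphs in question are the graphs $\widehat Q$, where $Q$ is a $3$-connected quadrangulation of order $n$. Those listed in the table attain the stated values. For $n\ge13$ this is Lemma~\ref{lem:family}. For $n\le12$, Lemma~\ref{lem:five} gives $w(Q)=N(\widehat Q,K_5)=0$, and we substitute the values from Lemma~\ref{lem:small} into Lemmas~\ref{lem:mu} and~\ref{lem:four}.

Suppose that $Q$ is not listed. Then $n\ge12$ by Lemma~\ref{lem:small}. Propositions~\ref{prop:irr} and~\ref{prop:red} give $\mu(Q)\ge7$, and hence $r(Q)\ge1$. By Lemma~\ref{lem:mu}, $N(\widehat Q,K_3)\le6n-23$, which is below the value in the table. Lemma~\ref{lem:five} gives the assertions about $K_5$.

For $K_4$, Lemmas~\ref{lem:four} and~\ref{lem:five} give
\[
N(\widehat Q,K_4)\le3n-16+\max\{0,n-14\}.
\]
The right side is $4n-30$ for $n\ge14$ and $23$ for $n=13$, again below the values in the table.

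Finally, let $n=12$. If $Q$ is irreducible, then $r(Q)\ge2$ by Proposition~\ref{prop:irr}(i). Otherwise $8=n-4\ge4b+k$ forces $k=0$, and $\mu(Q)\ge8$ by Proposition~\ref{prop:red}. In both cases $\mu(Q)+r(Q)\ge9$, so $N(\widehat Q,K_4)\le19<20$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} N. Alon and Y. Caro, On the number of subgraphs of prescribed type of planar graphs with a given number of vertices, Ann. Discrete Math. 20 (1984), 25--36.
\bibitem{BSW} R. Bodendiek, H. Schumacher and K. Wagner, Bemerkungen zu einem Sechsfarbenproblem von G. Ringel, Abh. Math. Sem. Univ. Hamburg 53 (1983), 41--52.
\bibitem{BGGMTW} G. Brinkmann, S. Greenberg, C. Greenhill, B.D. McKay, R. Thomas and P. Wollan, Generation of simple quadrangulations of the sphere, Discrete Math. 305 (2005), 33--54.
\bibitem{F} \'E. Fusy, Counting unrooted maps using tree-decomposition, arXiv:math/0601123, 2006.
\bibitem{GHMTZ} J.P. Gollin, K. Hendrey, A. Methuku, C. Tompkins and X. Zhang, Counting cliques in $1$-planar graphs, European J. Combin. 109 (2023), 103654; arXiv:2109.02906.
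\bibitem{HS} S.L. Hakimi and E.F. Schmeichel, On the number of cycles of length $k$ in a maximal planar graph, J. Graph Theory 3 (1979), 69--86.
\bibitem{HZ} Y. Huang and L. Zhang, The maximum number of $k$-cliques of $7$-connected $1$-planar graphs, arXiv:2605.06378, 2026.
\bibitem{LL} S. Li and L. Lian, Counting cliques in optimal $1$-planar graphs, arXiv:2611.27562, 2026.
\bibitem{MT} B. Mohar and C. Thomassen, Graphs on Surfaces, Johns Hopkins University Press, Baltimore, 2001.
\bibitem{MS} R.C. Mullin and P.J. Schellenberg, The enumeration of c-nets via quadrangulations, J. Combin. Theory 4 (1968), 259--276.
\bibitem{R} G. Ringel, Ein Sechsfarbenproblem auf der Kugel, Abh. Math. Sem. Univ. Hamburg 29 (1965), 107--117.
\bibitem{W} D.R. Wood, On the maximum number of cliques in a graph, Graphs Combin. 23 (2007), 337--352.
\end{thebibliography}
\end{document}
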